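\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\Span{\langle}{\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Floc}{\mathcal{F}_{\mathrm{loc}}}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HKE}{\textup{HKE}}

\title[Reflected diffusion via majorants]{Heat kernel estimates for reflected diffusion on inner uniform domains via majorants}
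\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Anttila's theorem that the reflected diffusion on an inner uniform domain satisfies the same sub-Gaussian heat kernel estimates as the ambient diffusion. A function of finite energy on such a domain may have no extension of finite energy, but on every ball it has an ambient majorant of controlled energy. The Poincar\'e and cutoff Sobolev inequalities on the domain both follow from this in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof that sub-Gaussian heat kernel estimates pass from a space to its inner uniform domains.

Consider a symmetric diffusion on a metric measure space $(X,d,\mu)$, with Dirichlet form $(\cE,\cF)$, and an open set $\Omega\subseteq X$. Counting only the energy that lies in $\Omega$ produces a form $(\cE^\Omega,\cF(\Omega))$. If this form is regular on the completion $\wO$ of $\Omega$ in the path metric, it generates the \emph{reflected diffusion}. Gyrya and Saloff-Coste \cite{GS} showed that this process inherits Gaussian heat kernel estimates when $\Omega$ is inner uniform. Murugan \cite{Mur} obtained the sub-Gaussian analogue for uniform domains and asked about inner uniform ones. Anttila answered the question as follows; the terminology is in Section \ref{sec:prelim}.

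\begin{theorem}[Anttila \cite{Ant}]\label{thm:main}
Let $\mu$ be a doubling measure on a complete geodesic space $(X,d)$, and let $(\cE,\cF)$ be a strongly local regular Dirichlet form on $L^2(X,\mu)$ that satisfies $\HKE(\Psi)$ for a scale function $\Psi$, for instance $\Psi(r)=r^\beta$ with $\beta\ge2$. If $\Omega\subseteq X$ is an inner uniform domain, then $(\cE^\Omega,\cF(\Omega))$ is a strongly local regular Dirichlet form on $L^2(\wO,\mu)$, and it satisfies $\HKE(\Psi)$ with respect to the path metric.
\end{theorem}

By the classical characterization of $\HKE(\Psi)$, the main task is to prove a Poincar\'e inequality and a cutoff Sobolev inequality on $\wO$. Murugan obtained the latter by extending functions from $\Omega$ to $X$, which is impossible already for a slit disk. Anttila reached it through his cutoff energy condition and the new characterization of $\HKE(\Psi)$ in \cite{AntCE}. Eriksson-Bique's later solution of the resistance conjecture \cite{EB} offers another route, since it derives the cutoff Sobolev inequality from doubling, the Poincar\'e inequality and a capacity bound. Each of these two routes rests on a substantial general theorem, and each needs as a separate input the Poincar\'e inequality on $\wO$, from the Whitney covering argument of \cite{GS}.

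We use none of these three results. Our starting point is that both inequalities bound an integral of the \emph{square} of a function, so an ambient function that dominates it is as useful as one that extends it. In Proposition \ref{prop:majorant} we show that, for every $f\in\cF(\Omega)$ and every ball $D$ of radius $R$ in $\wO$, there are $c\in\mathbb R$ and $H\in\cF$ with
\[
 \abs{f-c}\le H \ \text{ on } D\cap\Omega,
 \qquad
 \cE(H)+\frac{1}{\Psi(R)}\int_X H^2\,d\mu\le C\,\Gamma^\Omega\Span{f}(\sigma D).
\]
Integrating $\abs{f-c}^2\le H^2$ against $\mu$ gives the Poincar\'e inequality. Integrating it against the energy measure of an ambient cutoff function gives the cutoff Sobolev inequality. Apart from textbook facts, the only result we quote is the classical characterization, Theorem \ref{thm:classical}, on which the routes above rely as well.

The model for $H$ is the bound of $\abs{f-c}$ by the Riesz potential of $\abs{\nabla f}$ on a Euclidean John domain, due to Reshetnyak \cite{Res} and Martio \cite{Mar}; see \cite{HK} for chaining arguments in metric spaces. In our setting the energy measures are typically singular \cite{KM20}, so there is no $\abs{\nabla f}$. We therefore spread the energy evenly over Whitney balls before taking the potential, and add a second term for the oscillation inside those balls. The final transfer of the cutoff Sobolev inequality follows \cite{Mur}, with the majorant in place of the extension. The idea of localizing ambient cutoff functions to $\wO$ is from \cite{Ant}, where it rests on a theorem of V\"ais\"al\"a \cite{Vai}; a volume count suffices here. Regularity is proved, as in \cite{Ant}, by the standard partition of unity argument.

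\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the definitions and the quoted facts. Section \ref{sec:aux} treats volumes, closedness and cutoff functions on $\wO$. In Section \ref{sec:main} we construct the majorant and deduce Theorem \ref{thm:main}.

\section{Preliminary}\label{sec:prelim}

\subsection{Metric spaces}
Throughout, $(X,d)$ is a complete geodesic space with more than one point. Its open balls are $B(x,r)$, and $kB(x,r):=B(x,kr)$. The Borel measure $\mu$ is \emph{doubling}, that is, $0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty$ for all $x$ and $r$. Hence $X$ is proper and separable, intersecting balls of comparable radii have comparable measures, and a ball contains only boundedly many disjoint balls of comparable radius.

We write $f_E$ for the $\mu$-average of $f$ over $E$, and $\supp f$ for the support of the measure $\abs f\,d\mu$. Constants, including those implicit in $\lesssim$ and $\asymp$, do not depend on the points, radii and functions under consideration, unless stated otherwise.

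\subsection{Inner uniform domains}
Let $\Omega\subseteq X$ be non-empty and open. The \emph{path metric} $\rho(y,y')$ is the infimum of the lengths of the curves in $\Omega$ from $y$ to $y'$. Put $\delta(z):=\dist(z,X\setminus\Omega)$, with $\delta\equiv\infty$ if $\Omega=X$.

\begin{definition}\label{def:IUD}
The set $\Omega$ is an \emph{inner uniform domain} if there are $C_0,c_0>0$ such that any two distinct points $y,y'\in\Omega$ are joined by a rectifiable curve $\gamma\subseteq\Omega$ with
\[
 \len(\gamma)\le C_0\,\rho(y,y')
 \quad\text{and}\quad
 \delta(z)\ge c_0\frac{\rho(y,z)\rho(y',z)}{\rho(y,y')}\ \text{ for all } z\in\gamma .
\]
\end{definition}

One of $\rho(y,z)$ and $\rho(y',z)$ is at least $\rho(y,y')/2$. So, with $c_1:=\min\{c_0/2,1\}$,
\begin{equation}\label{eq:cigar}
 \delta(z)\ge c_1\min\{\rho(y,z),\rho(y',z)\}\quad\text{for all } z\in\gamma .
\end{equation}
Let $(\wO,\rho)$ be the completion of $(\Omega,\rho)$, with open balls $D(x,r)$. Since $d\le\rho$, the inclusion $\Omega\to X$ extends to a $1$-Lipschitz map $\iota:\wO\to X$. Since $X$ is geodesic,
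\begin{equation}\label{eq:B=D}
 D(z,r)=B(z,r)\quad\text{for } z\in\Omega \text{ and } r\le\delta(z).
\end{equation}
Thus $\Omega$ is open in $\wO$, and $d$ and $\rho$ give it the same topology. Measures on $\Omega$, including the restriction of $\mu$, are viewed as measures on $\wO$ that vanish on $\wO\setminus\Omega$.

\subsection{Dirichlet forms}
We follow the terminology of \cite{FOT}. For a Dirichlet form $(\cE,\cF)$ we write $\cE(u):=\cE(u,u)$ and $\cE_\lambda(u):=\cE(u)+\lambda\norm{u}_2^2$, and we give $\cF$ the Hilbert norm $\cE_1^{1/2}$. If the form is strongly local and regular, the \emph{energy measure} $\Gamma\Span{u}$ of a bounded $u\in\cF$ is determined by
\begin{equation}\label{eq:energy}
 \int_X\chi\,d\Gamma\Span{u}=\cE(u,u\chi)-\tfrac12\cE(u^2,\chi)
 \quad\text{for all }\chi\in\cF\cap C_c(X).
\end{equation}
It is extended to all of $\cF$ by truncation, and $\Gamma\Span{u,v}$ is defined by polarization. We use the following standard facts from \cite[Sections 1.4, 2.1 and 3.2]{FOT}. The first holds for all Dirichlet forms, and the other two for strongly local regular ones.

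\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=*]
\item\label{D1} The space $\cF$ is a lattice, $\cF\cap L^\infty$ is an algebra, $\cE(\abs u)\le\cE(u)$, and $\cE(u\vee v)\le\cE(u)+\cE(v)$. If $u_n\to u$ in $L^2$ and $\sup_n\cE(u_n)<\infty$, then $u\in\cF$ and $u_n\to u$ weakly in $\cF$. In that case $\cE(u)\le\liminf_n\cE(u_n)$, and $u$ lies in every closed subspace of $\cF$ containing all the $u_n$.

\item\label{D2} For a compact subset $Q$ of an open set $G$ there is $\chi\in\cF\cap C_c(G)$ with $0\le\chi\le1$ and $\chi=1$ on $Q$. Every $u\in\cF$ has a quasicontinuous version, which we always use. An inequality between quasicontinuous functions that holds a.e.\ on an open set holds q.e.\ there. Every convergent sequence in $\cF$ has a subsequence converging q.e.\ to its limit, and energy measures do not charge sets of zero capacity.

\item\label{D3} The measure $\Gamma\Span{u,v}$ is bilinear in $(u,v)$ and has total mass $\cE(u,v)$. The measure $\Gamma\Span{u}$ is non-negative and vanishes on every open set where $u$ is a.e.\ constant. If $T$ is $1$-Lipschitz and $T(0)=0$, then $T\circ u\in\cF$ and $\Gamma\Span{T\circ u}\le\Gamma\Span{u}$. For bounded $u,v,w$ the Leibniz rule $d\Gamma\Span{uv,w}=u\,d\Gamma\Span{v,w}+v\,d\Gamma\Span{u,w}$ holds.
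\end{enumerate}

\begin{definition}
A Borel function $f$ on $\Omega$, taken modulo $\mu$-null sets, belongs to $\Floc(\Omega)$ if on each open $V\Subset\Omega$ it agrees a.e.\ with some $f^\#\in\cF$. The measure $\Gamma^\Omega\Span{f}$ on $\Omega$ is defined to be $\Gamma\Span{f^\#}$ on $V$. We set
\[
 \cE^\Omega(f):=\Gamma^\Omega\Span{f}(\Omega),\qquad
 \cF(\Omega):=\{f\in\Floc(\Omega)\cap L^2(\Omega,\mu):\cE^\Omega(f)<\infty\}.
\]
\end{definition}

Constants belong to $\Floc(\Omega)$ by \ref{D2}, and the local rules in \ref{D3} carry over to $\Gamma^\Omega$.

\subsection{Heat kernel estimates}
A \emph{scale function} is an increasing homeomorphism $\Psi$ of $(0,\infty)$ such that, for some $1<\beta_L\le\beta_U$,
\[
 (R/r)^{\beta_L}\lesssim\Psi(R)/\Psi(r)\lesssim(R/r)^{\beta_U}\quad\text{for all }0<r\le R .
\]
Put $\Phi(s):=\sup_{r>0}\,(s/r-1/\Psi(r))$. The form $(\cE,\cF)$ satisfies $\HKE(\Psi)$ if its semigroup $\{P_t\}_{t>0}$ has integral kernels $p_t$ and there are $C_1,C_2,\kappa>0$ such that, for all $t>0$ and a.e.\ $x,y\in X$,
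\begin{align}
 p_t(x,y)&\lesssim\frac{\exp\bigl(-C_1t\,\Phi(C_2\,d(x,y)/t)\bigr)}{\mu(B(x,\Psi^{-1}(t)))},\notag\\
 p_t(x,y)&\gtrsim\frac{1}{\mu(B(x,\Psi^{-1}(t)))}\quad\text{if } d(x,y)\le\kappa\Psi^{-1}(t).\label{eq:NLE}
\end{align}
A \emph{cutoff function} for balls $B\subseteq B'$ is a function $\varphi\in\cF$ with $0\le\varphi\le1$, $\varphi=1$ a.e.\ on $B$, and $\supp\varphi\subseteq B'$.

\begin{theorem}[\cite{BB,BBK,AB,GHL}]\label{thm:classical}
Let $(X,d)$ be complete and geodesic, $\mu$ doubling, and $\Psi$ a scale function. A strongly local regular Dirichlet form $(\cE,\cF)$ on $L^2(X,\mu)$ satisfies $\HKE(\Psi)$ if and only if there is $A>1$ with the following property. For every ball $B=B(x,r)$ there is a cutoff function $\varphi_B$ for $B\subseteq AB$ such that all $u\in\cF$ satisfy
\begin{align}
 \int_B\abs{u-u_B}^2\,d\mu&\lesssim\Psi(r)\,\Gamma\Span{u}(AB),\tag{PI}\label{eq:PI}\\
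 \int_Xu^2\,d\Gamma\Span{\varphi_B}&\lesssim\Gamma\Span{u}(AB)+\frac1{\Psi(r)}\int_{AB}u^2\,d\mu.\tag{CS}\label{eq:CS}
\end{align}
\end{theorem}

We quote this in the form given in \cite[Sections 4 and 6.1]{Mur}, which allows $X$ to be bounded; see also \cite[Theorem 4.5]{KM23}. Our \eqref{eq:CS} is \cite[Definition 6.1]{Mur}. There $r$ is at most a fixed fraction of $\diam X$, but for larger $r$ one can increase $A$ and take $\varphi_B=1$. Some authors require cutoff functions to equal $1$ near $\overline B$, which amounts to replacing $r$ by $2r$. Some require continuity, which our construction preserves.

\section{Auxiliary lemmas}\label{sec:aux}

From now on we work under the hypotheses of Theorem \ref{thm:main}. We fix $A$ and the functions $\varphi_B$ given by Theorem \ref{thm:classical}. Increasing $A$ if necessary, we assume $A\ge7$.

The first lemma is essentially \cite[Lemma 3.9]{GS}.

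\begin{lemma}\label{lem:volume}
If $x\in\wO$ and $0<r\le\diam\wO$, then $\mu(D(x,r))\asymp\mu(B(\iota x,r))$. Consequently, $\mu$ is doubling on $\wO$, and $\wO$ is proper and geodesic.
\end{lemma}

\begin{proof}
The inclusion $D(x,r)\cap\Omega\subseteq B(\iota x,r)$, valid for every $r$, gives the upper bound. For the lower bound, pick $y,y'\in\Omega$ with $\rho(x,y)<r/8$ and $\rho(y,y')>r/4$. On the curve from Definition \ref{def:IUD} take $z$ with $\rho(y,z)=r/8$. Then $\delta(z)\ge c_1r/8$ by \eqref{eq:cigar}. So $B(z,c_1r/8)\subseteq D(x,r)$ by \eqref{eq:B=D}, and this ball has measure comparable to $\mu(B(\iota x,r))$.

Doubling follows for $r\le\diam\wO$, and for larger $r$ we have $D(x,r)=\wO$. Being complete, $\wO$ is then proper. It is also the completion of a length space, and proper length spaces are geodesic.
\end{proof}

\begin{lemma}\label{lem:product}
Let $B\subseteq X$ be a ball of radius $r$ and let $u\in\cF$. Then $\varphi_Bu\in\cF$, and
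\[
 \cE(\varphi_Bu)\lesssim\Gamma\Span{u}(AB)+\frac1{\Psi(r)}\int_{AB}u^2\,d\mu,
 \qquad
 \cE(\varphi_B)\lesssim\frac{\mu(B)}{\Psi(r)} .
\]
If $AB\Subset\Omega$, the same holds for $u\in\Floc(\Omega)$, with $\Gamma^\Omega$ in place of $\Gamma$ and $\varphi_Bu$ extended by zero.
\end{lemma}

\begin{proof}
For bounded $u$, the Leibniz rule and the Cauchy--Schwarz inequality give
\[
 \cE(\varphi_Bu)\le2\int_X\varphi_B^2\,d\Gamma\Span{u}+2\int_Xu^2\,d\Gamma\Span{\varphi_B},
\]
and we apply \eqref{eq:CS}. For general $u$, truncate and use \ref{D1}. Taking $u=1$ on $AB$ gives the second estimate. For the last claim, replace $u$ by $u^\#$.
\end{proof}

\begin{lemma}\label{lem:closed}
A function on $\Omega$ that agrees a.e., near each point, with some element of $\cF$ belongs to $\Floc(\Omega)$. Moreover, $(\cE^\Omega,\cF(\Omega))$ is a strongly local Dirichlet form on $L^2(\wO,\mu)$.
\end{lemma}

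\begin{proof}
Let $f$ be such a function and let $V\Subset\Omega$. Cover $V$ by finitely many balls $B_k$ such that $AB_k\Subset\Omega$ and $f$ agrees a.e.\ on $AB_k$ with an element of $\cF$. Then $u_k:=\varphi_{B_k}f\in\cF$ by Lemma \ref{lem:product}, and $\max_ku_k^+-\max_ku_k^-\in\cF$ equals $f$ a.e.\ on $V$.

The space $\cF(\Omega)$ contains the restrictions of the functions in $\cF$, so it is dense in $L^2(\wO,\mu)$. The Markov property follows from \ref{D3}. So does strong locality, because $\Gamma^\Omega\Span{f,g}=0$ if near each point of $\Omega$ one of $f,g$ is a.e.\ constant.

For closedness, let $\{f_n\}$ be an $\cE_1^\Omega$-Cauchy sequence with $L^2$-limit $f$. If $AB\Subset\Omega$, then $\{\varphi_Bf_n\}$ is Cauchy in $\cF$ by Lemma \ref{lem:product}, and its limit is $\varphi_Bf$. Hence $f\in\Floc(\Omega)$ and $\Gamma^\Omega\Span{f_n-f}(B)\to0$ for each such $B$. For every compact $Q\subseteq\Omega$ it follows that
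\[
 \Gamma^\Omega\Span{f_n-f}(Q)=\lim_{m\to\infty}\Gamma^\Omega\Span{f_n-f_m}(Q)\le\limsup_{m\to\infty}\cE^\Omega(f_n-f_m).
\]
Taking the supremum over $Q$ shows that $f\in\cF(\Omega)$ and $\cE^\Omega(f_n-f)\to0$.
\end{proof}

Let $\cF_0$ be the closure of $\cF(\Omega)\cap C_c(\wO)$ in $\cF(\Omega)$. By \ref{D1} it is closed under $u\mapsto\abs u$, so it is a lattice.

\begin{lemma}\label{lem:cutoff}
There is $K\ge2$ with the following property. Let $x\in\wO$, $0<r\le\diam\wO$ and $B:=B(\iota x,r)$. For every cutoff function $\varphi\in\cF$ for $B\subseteq AB$ there is a cutoff function $\xi\in\cF_0$ for $D(x,r)\subseteq D(x,Kr)$ such that
\[
 \Gamma^\Omega\Span{\xi}\le\one_{D(x,Kr)\cap\Omega}\,\Gamma\Span{\varphi}.
\]
If $\varphi$ is continuous, then $\xi\in C_c(\wO)$.
\end{lemma}

\begin{proof}
Consider the closed set $S:=\{y\in\wO:d(\iota y,\iota x)\le Ar\}$. Suppose that $S$ contains points $y_1,\dots,y_N$ with $\rho(x,y_j)=2jr$. The sets $D(y_j,r)\cap\Omega$ are disjoint subsets of $(A+1)B$, and each has measure $\gtrsim\mu(B)$ by Lemma \ref{lem:volume}. So $N\lesssim1$. Hence, for a suitable constant $K$, there is $s\in[2r,Kr]$ such that $S$ misses the sphere $\{y:\rho(x,y)=s\}$.

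For $u\in\cF$ with $\supp u\subseteq AB$, put $u^\flat:=(u\circ\iota)\one_{D(x,s)}$. This function equals $u\circ\iota$ on $D(x,s)$. It vanishes near every other point of $\wO$, because the sphere lies in the open set $\wO\setminus S$. Therefore $\supp u^\flat$ is a compact subset of $D(x,s)$, and $u^\flat$ is continuous if $u$ is. By Lemma \ref{lem:closed}, $u^\flat\in\cF(\Omega)$ and $\Gamma^\Omega\Span{u^\flat}=\one_{D(x,s)\cap\Omega}\,\Gamma\Span{u}$.

Set $\xi:=\varphi^\flat$. Since $\iota(D(x,r))\subseteq B$, it only remains to check that $\xi\in\cF_0$. Choose $u_n\in\cF\cap C_c(X)$ converging to $\varphi$ in $\cF$, and $\chi$ as in \ref{D2} for $\supp\varphi\subseteq AB$. The functions $(u_n^+\wedge\chi)^\flat\in\cF(\Omega)\cap C_c(\wO)$ have bounded energy and converge to $\xi$ in $L^2$, so \ref{D1} applies.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Majorants}
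The next proposition is the heart of the proof. Let $\sigma:=2+2C_0$.

\begin{proposition}\label{prop:majorant}
Let $x\in\wO$, $R>0$ and $f\in\cF(\Omega)$. There are $c\in\mathbb R$ and $H\in\cF$ such that $\abs{f-c}\le H$ a.e.\ on $D(x,R)\cap\Omega$ and
\[
 \cE(H)+\frac1{\Psi(R)}\int_XH^2\,d\mu\lesssim\Gamma^\Omega\Span{f}(D(x,\sigma R)).
\]
\end{proposition}

\begin{proof}
Write $\lambda:=1/\Psi(R)$ and $e:=\Gamma^\Omega\Span{f}(D(x,\sigma R))$.

\smallskip
\emph{Step 1: Whitney balls.}
For $z\in\Omega$ let $r(z):=\min\{\delta(z),R\}/(2A^2)$. This function is $1/(2A^2)$-Lipschitz. Choose a maximal disjoint family among the balls $B(z,r(z)/3)$, with centres $z_i$, and put
\[
 r_i:=r(z_i),\qquad W_i:=B(z_i,r_i),\qquad f_i:=f_{W_i},\qquad e_i:=\Gamma^\Omega\Span{f}(A^2W_i).
\]
The family is countable, and $A^2W_i\Subset\Omega$. By maximality, each $z\in\Omega$ has an $i$ with
\[
 3d(z,z_i)<r(z)+r_i\le2r_i+d(z,z_i),
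\]
so the balls $W_i$ cover $\Omega$. On $A^2W_i$ we have $r_i/2<r(z)<3r_i/2$. Hence, if $A^2W_i$ meets $A^2W_j$, then $r_i/3<r_j<3r_i$. It follows that the balls $A^2W_i$ have bounded overlap, and that $W_j\subseteq7W_i\subseteq AW_i$ whenever $W_j$ meets $W_i$.

By \eqref{eq:PI} on the ball $AW_i$ and doubling,
\begin{equation}\label{eq:localPI}
 \int_{AW_i}\abs{f-f_i}^2\,d\mu\lesssim\Psi(r_i)\,e_i .
\end{equation}
In particular,
\begin{equation}\label{eq:neighbours}
 \abs{f_i-f_j}\lesssim a_i:=\Bigl(\frac{\Psi(r_i)\,e_i}{\mu(W_i)}\Bigr)^{1/2}\quad\text{if } W_i\cap W_j\ne\emptyset .
\end{equation}
Let $I$ be the set of $i$ for which $W_i$ meets $D(x,(1+2C_0)R)$. By \eqref{eq:B=D}, $A^2W_i$ is a $\rho$-ball of radius at most $R/2$, so it lies in $D(x,\sigma R)$ when $i\in I$. Bounded overlap gives $\sum_{i\in I}e_i\lesssim e$.

\smallskip
\emph{Step 2: a majorant for the oscillation inside the balls.}
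Let $h_i:=\varphi_{W_i}\abs{f-f_i}$. By Lemma \ref{lem:product}, \eqref{eq:localPI} and $r_i\le R$, we have $h_i\in\cF$ and $\cE_\lambda(h_i)\lesssim e_i$. By \ref{D1}, the maximum of finitely many $h_i$ with $i\in I$ has $\cE_\lambda$-energy $\lesssim e$. Monotone convergence and \ref{D1} then show that $H_1:=\sup_{i\in I}h_i$ belongs to $\cF$, with $\cE_\lambda(H_1)\lesssim e$. By construction,
\begin{equation}\label{eq:H1}
 \abs{f-f_i}\le H_1\quad\text{a.e.\ on } W_i,\text{ for all } i\in I .
\end{equation}

\smallskip
\emph{Step 3: a majorant for the differences of averages.}
Let $L$ be the generator of $\{P_t\}$, and consider the positivity preserving operator
\[
 J:=\int_0^\infty t^{-1/2}e^{-\lambda t}P_t\,dt=\sqrt\pi\,(\lambda-L)^{-1/2}
\]
on $L^2(X,\mu)$. Define
\[
 g:=\sum_{i\in I}\Bigl(\frac{e_i}{\mu(W_i)}\Bigr)^{1/2}\one_{\frac13W_i},\qquad H_2:=Jg .
\]
The balls $\frac13W_i$ are disjoint, so $\norm g_2^2\le\sum_{i\in I}e_i$. By the spectral theorem, $H_2\in\cF$ and $\cE_\lambda(H_2)=\pi\norm g_2^2\lesssim e$.

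Let $M:=1+3A^2(c_1^{-1}+2C_0)$ and $T_i:=\Psi((M+1)r_i/\kappa)$. For $t\in[T_i,2T_i]$ we have $t\asymp\Psi(r_i)$, $\lambda t\lesssim1$ and $\Psi^{-1}(t)\asymp r_i$. Moreover, every point of $MW_i$ is within distance $\kappa\Psi^{-1}(t)$ of every point of $\frac13W_i$. Hence \eqref{eq:NLE} and doubling give $P_t\one_{\frac13W_i}\gtrsim\one_{MW_i}$ a.e. Integrating over these $t$ yields $J\one_{\frac13W_i}\gtrsim\Psi(r_i)^{1/2}\one_{MW_i}$. Summing over $i$, we get
\begin{equation}\label{eq:H2}
 w:=\sum_{i\in I}a_i\one_{MW_i}\lesssim H_2\quad\text{a.e.}
\end{equation}

\smallskip
\emph{Step 4: chaining.}
Let $y,y'\in D(x,R)\cap\Omega$ be distinct, and join them by a curve $\gamma$ as in Definition \ref{def:IUD}. Its length is less than $2C_0R$, so every $W_i$ that meets $\gamma$ has $i\in I$. If $z\in\gamma\cap W_i$, then \eqref{eq:cigar} gives
\[
 \min\{\rho(y,z),\rho(y',z)\}\le\min\{\delta(z)/c_1,\,2C_0R\}
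 \le2A^2(c_1^{-1}+2C_0)\,r(z)<(M-1)r_i .
\]
So $MW_i$ contains $y$ or $y'$.

Since $\gamma$ is connected, there are distinct balls $W_{i_0},\dots,W_{i_n}$, all meeting $\gamma$, such that $y\in W_{i_0}$, $y'\in W_{i_n}$ and consecutive balls intersect. By \eqref{eq:neighbours},
\[
 \abs{f_{i_0}-f_{i_n}}\lesssim\sum_{k=0}^na_{i_k}\le w(y)+w(y').
\]
Now let $H:=H_1+CH_2$ with a sufficiently large constant $C$, so that $\cE_\lambda(H)\lesssim e$. By \eqref{eq:H1} and \eqref{eq:H2}, there is a set $E$ of full measure in $D(x,R)\cap\Omega$ on which $H$ is finite and
\[
 \abs{f(y)-f(y')}\le H(y)+H(y')\quad\text{for all } y,y'\in E .
\]
The number $c:=\sup_E(f-H)$ therefore satisfies $f-H\le c\le f+H$ on $E$.
\end{proof}

\begin{corollary}\label{cor:PI}
For every ball $D=D(x,R)$ and every $f\in\cF(\Omega)$,
\[
 \int_D\abs{f-f_D}^2\,d\mu\lesssim\Psi(R)\,\Gamma^\Omega\Span{f}(\sigma D).
\]
\end{corollary}

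\begin{proof}
The left side is at most $\int_D\abs{f-c}^2\,d\mu\le\int_XH^2\,d\mu$.
\end{proof}

\subsection{Regularity}

\begin{proposition}\label{prop:regular}
The form $(\cE^\Omega,\cF(\Omega))$ is regular on $L^2(\wO,\mu)$, and its energy measures are the measures $\Gamma^\Omega\Span{f}$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:cutoff}, applied to the continuous cutoff functions from \ref{D2}, shows that the algebra $\cF(\Omega)\cap C_c(\wO)$ separates points and vanishes nowhere. By the Stone--Weierstrass theorem it is uniformly dense in $C_c(\wO)$.

We next show that every $f\in\cF(\Omega)$ lies in $\cF_0$. Fix $0<r\le\diam\wO$ and a maximal $r$-separated set $\{x_1,x_2,\dots\}\subseteq\wO$. The balls $D_j:=D(x_j,r)$ cover $\wO$, and their dilates by any fixed factor have bounded overlap. Write $i\sim j$ if $KD_i$ meets $KD_j$. For each $j$ there are boundedly many such $i$, and they satisfy $D_i\subseteq3KD_j$ and $\mu(D_i)\asymp\mu(D_j)$.

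Lemmas \ref{lem:volume}, \ref{lem:product} and \ref{lem:cutoff} provide cutoff functions $\xi_j\in\cF_0$ for $D_j\subseteq KD_j$ with $\cE^\Omega(\xi_j)\lesssim\mu(D_j)/\Psi(r)$. With $\max\emptyset:=0$, put
\[
 \psi_j:=\max_{i\le j}\xi_i-\max_{i<j}\xi_i=\Bigl(\xi_j-\max_{i<j,\ i\sim j}\xi_i\Bigr)^+\in\cF_0 .
\]
Then $0\le\psi_j\le\xi_j$, $\sum_j\psi_j=1$ a.e., and $\cE^\Omega(\psi_j)\lesssim\mu(D_j)/\Psi(r)$. Since $\cE_1^\Omega(\psi_i,\psi_j)=0$ unless $i\sim j$, every finite set $\Lambda$ of indices satisfies
\[
 \cE_1^\Omega\Bigl(\sum_{j\in\Lambda}f_{D_j}\psi_j\Bigr)\lesssim\Bigl(1+\frac1{\Psi(r)}\Bigr)\sum_{j\in\Lambda}\int_{D_j}f^2\,d\mu .
\]
Hence the series $f^{(r)}:=\sum_jf_{D_j}\psi_j$ converges in $\cF_0$.

On $D_j$ we have $f^{(r)}-f_{D_j}=\sum_{i\sim j}(f_{D_i}-f_{D_j})\psi_i$. Corollary \ref{cor:PI} on the ball $3KD_j$ gives, for $i\sim j$,
\[
 \int_{D_j}\abs{f-f_{D_j}}^2\,d\mu+\mu(D_j)\abs{f_{D_i}-f_{D_j}}^2\lesssim\Psi(r)\,\Gamma^\Omega\Span{f}(3\sigma KD_j).
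\]
Therefore
\[
 \Gamma^\Omega\Span{f^{(r)}}(D_j)+\frac1{\Psi(r)}\int_{D_j}\abs{f-f^{(r)}}^2\,d\mu\lesssim\Gamma^\Omega\Span{f}(3\sigma KD_j).
\]
Summing over $j$ shows that $\cE^\Omega(f^{(r)})\lesssim\cE^\Omega(f)$ and that $f^{(r)}\to f$ in $L^2$ as $r\to0$. By \ref{D1}, $f\in\cF_0$. This proves regularity.

Finally, for $f,\chi\in\cF(\Omega)\cap C_c(\wO)$, the Leibniz rule for $\Gamma^\Omega$ gives
\[
 \cE^\Omega(f,f\chi)-\tfrac12\cE^\Omega(f^2,\chi)=\int_{\wO}\chi\,d\Gamma^\Omega\Span{f}.
\]
By \eqref{eq:energy}, $\Gamma^\Omega\Span{f}$ is the energy measure of such an $f$. On a fixed Borel set, the square root of either measure is a seminorm in $f$ bounded by $\cE^\Omega(f)^{1/2}$. So the identity extends to all $f\in\cF(\Omega)$ by density.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:volume} and \ref{lem:closed} and Proposition \ref{prop:regular}, Theorem \ref{thm:classical} applies to $(\cE^\Omega,\cF(\Omega))$ on $(\wO,\rho,\mu)$. We verify its two conditions with $\sigma K$ in place of $A$. Corollary \ref{cor:PI} gives \eqref{eq:PI}.

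For \eqref{eq:CS}, fix a ball $D(x,r)$. If $r>\diam\wO$, the cutoff function $1$ works. Otherwise let $\varphi:=\varphi_{B(\iota x,r)}$, let $\xi$ be the corresponding function from Lemma \ref{lem:cutoff}, and put $R:=Kr$ and $D:=D(x,R)$. Lemmas \ref{lem:volume} and \ref{lem:product} give $\cE(\varphi)\lesssim\mu(D)/\Psi(R)$.

Let $f\in\cF(\Omega)\cap C_c(\wO)$, and take $c$ and $H$ from Proposition \ref{prop:majorant}. The inequality $\abs{f-c}\le H$ holds a.e.\ on the open set $D\cap\Omega$, hence $\Gamma\Span{\varphi}$-a.e.\ there by \ref{D2}. It also implies $c^2\mu(D)\le2\int_Df^2\,d\mu+2\norm H_2^2$. Applying the ambient inequality \eqref{eq:CS} to $H$, we obtain
\begin{align*}
 \int_{\wO}f^2\,d\Gamma^\Omega\Span{\xi}
 &\le\int_{D\cap\Omega}f^2\,d\Gamma\Span{\varphi}
 \le2c^2\,\cE(\varphi)+2\int_XH^2\,d\Gamma\Span{\varphi}\\
 &\lesssim\frac{c^2\mu(D)}{\Psi(R)}+\cE(H)+\frac{\norm H_2^2}{\Psi(R)}\\
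 &\lesssim\Gamma^\Omega\Span{f}(\sigma D)+\frac1{\Psi(r)}\int_Df^2\,d\mu .
\end{align*}

A general $f\in\cF(\Omega)$ is the limit, in norm and q.e., of a sequence in $\cF(\Omega)\cap C_c(\wO)$, by \ref{D2} for the regular form $\cE^\Omega$. The right side above converges along this sequence, and Fatou's lemma applies on the left. Thus \eqref{eq:CS} holds on $\wO$, and Theorem \ref{thm:classical} yields $\HKE(\Psi)$.
\end{proof}

\end{document}
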